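# The Zelevinsky involution modulo $\ell$ by a length count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an inner form of $\mathrm{GL}_n$ over a non-Archimedean local field of residual characteristic $p$, or a general linear group over a finite field of characteristic $p$. Consider its smooth representations over an algebraically closed field of characteristic other than $p$. We give a short proof that the Aubert dual of an irreducible representation $\pi$ has exactly one term with the cuspidal support of $\pi$. The only tool is the geometric lemma. It gives a positivity statement, and the theorem follows by counting the composition factors of one induced representation in two ways.

*Mathematics Subject Classification:* 22E50, 20G40.

*Keywords:* modular representations, Aubert duality, cuspidal support, geometric lemma.

## Introduction

**1.** The duality studied here goes back to Zelevinsky's classification [Ze] of the complex representations of $p$-adic general linear groups. He expected the dual of an irreducible representation to be irreducible. Hecke algebras gave proofs in the Iwahori-spherical case (Mœglin–Waldspurger [MW], Kato [Ka]) and then for all representations of $\mathrm{GL}_n$ (Procter [Pr]). Arbitrary reductive groups were treated by Aubert [Au], with a complex modelled on that of Deligne–Lusztig [DL], and by Schneider–Stuhler [SS]. See also [BBK].

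**2.** In characteristic $\ell>0$ the dual may have several terms, but only one of them has the original cuspidal support. Vignéras [V97] proved this with sheaves on the building, for groups having a discrete cocompact subgroup. Mínguez and Sécherre [MS15] proved it for inner forms of $\mathrm{GL}_n$ and for finite general linear groups. They use types, Hecke algebras, the classification by multisegments and lifting to characteristic zero. For finite reductive groups, Chuang and Rouquier deduce it from the derived equivalence of Cabanes–Rickard [CR]; their argument is given in [DJ, Proposition 2.2].

**3.** The proof below needs none of these tools. Write $\mathbf D$ for the Aubert duality and $r(\pi)$ for the number of terms in the cuspidal support of $\pi$. We prove the following statement, which contains the main theorem of Mínguez and Sécherre [MS15, Théorème 2.5].

**Theorem.** *Let $\pi$ be an irreducible representation of $G$. There is a unique irreducible representation $\pi^\star$, with the same cuspidal support as $\pi$, such that every irreducible term $\tau$ of*
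$$\mathbf D(\pi)-(-1)^{r(\pi)}[\pi^\star]$$
*satisfies $r(\tau)<r(\pi)$.*

**4.** Put $r=r(\pi)$, and ignore all irreducible representations whose cuspidal support has fewer than $r$ terms. There are two steps. First, a computation of Jacquet modules shows that $(-1)^r\mathbf D$ takes each irreducible $\tau$ with $r(\tau)=r$ to a nonempty sum of irreducibles. So it cannot decrease lengths. Second, it exchanges $\sigma_1\times\dots\times\sigma_r$ and $\sigma_r\times\dots\times\sigma_1$ when the $\sigma_i$ are cuspidal. So it cannot increase the length of any of their composition factors either.

**5.** The closest earlier work is Aubert's. The complex and the Bruhat filtration used in the first step come from [DL] and from [Au] with its erratum. Over $\mathbf C$, the Jacquet functors involved detect all the cohomology. In characteristic $\ell$ they do not, but they miss only terms that the theorem allows us to ignore. The filtration by the length of the cuspidal support is the one used by Chuang and Rouquier for finite groups.

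Aubert passes from positivity to irreducibility through the identity $\mathbf D^2=\mathrm{id}$, and Chuang and Rouquier through the derived equivalence. The count replaces both, and we know of no earlier use of it for this purpose. It does not even require that $\sigma_1\times\sigma_2$ and $\sigma_2\times\sigma_1$ have the same composition factors.

**6.** We end with two remarks. The proof treats finite and $p$-adic fields together, and it applies to every connected reductive $p$-adic group (§4.3). On the other hand, Mínguez and Sécherre also identify the Hecke algebra module attached to $\pi^\star$ [MS15, §4.5]. We neither use nor reprove that refinement.

## Notation and conventions

**1.** The field $F$ is finite of characteristic $p$, or non-Archimedean local of residual characteristic $p$. We fix a finite-dimensional central division $F$-algebra $D$ and an integer $m\geq1$, and put $G=\mathrm{GL}_m(D)$.

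**2.** Representations are smooth, with coefficients in an algebraically closed field $R$ of characteristic other than $p$. The class of a finite-length representation $\pi$ in the Grothendieck group $\mathcal R(G)$ is $[\pi]$. If $\varrho$ is a representation of a subgroup $H$ and $w\in G$, then $w\cdot\varrho$ is the representation $x\mapsto\varrho(w^{-1}xw)$ of $wHw^{-1}$.

**3.** Put $S=\{1,\dots,m-1\}$. A subset $I\subseteq S$ divides $\{1,\dots,m\}$ into $|I|+1$ intervals, called the *$I$-blocks*, by cutting after each element of $I$. This identifies the subsets of $S$ with the compositions of $m$.

## 1. Preliminaries

### 1.1. Parabolic functors

Let $P_I=M_IU_I$ be the group of block upper triangular matrices attached to $I$. Thus $P_\varnothing=G$, and $B=P_S$ is a minimal parabolic subgroup. We write $\mathbf i_I$ and $\mathbf r_I$ for parabolic induction and restriction. In the $p$-adic case they are normalized by a fixed square root in $R$ of the residual cardinality. For $I\subseteq I'$, the corresponding functors between $M_{I'}$ and $M_I$ are $\mathbf i^I_{I'}$ and $\mathbf r^I_{I'}$. As usual, $\pi_1\times\dots\times\pi_k$ means $\mathbf i_I(\pi_1\otimes\dots\otimes\pi_k)$.

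These functors are exact and transitive, they preserve finite length, and $\mathbf r_I$ is left adjoint to $\mathbf i_I$ (see [V96, II.2.1, II.5.13] in the $p$-adic case). We also write $\mathbf r_I$ for the exact functor of normalized $U_I$-coinvariants on representations of $P_I$.

### 1.2. Double cosets

Fix $J\subseteq S$ with $|J|=r-1$. A *word* is a sequence $u=(u_1,\dots,u_m)$ of letters from $\{1,\dots,r\}$, in which the multiplicity of $j$ is the size of the $j$-th $J$-block. Let $w_u$ be the permutation matrix that sends the $j$-th $J$-block increasingly onto $\{a:u_a=j\}$, for each $j$. Put
$$A(u)=\{a\in S: u_a>u_{a+1}\},\qquad K(u)=\{a\in S:u_a\neq u_{a+1}\}.$$

By the Bruhat decomposition, $G$ is the disjoint union of the cells $Bw_uP_J$. The boundary of a cell is contained in a union of cells whose words have fewer inversions. Two cells lie in the same $(P_I,P_J)$-double coset exactly when their words differ by a rearrangement inside the $I$-blocks. Each double coset therefore has a unique word with $A(u)\subseteq I$, and this word has fewer inversions than the others.

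Call $u$ *unbroken* if $|K(u)|=r-1$, that is, if the occurrences of each letter are consecutive. The non-increasing word $u^\circ=(r,\dots,r,\dots,1,\dots,1)$ is unbroken. Put $w_\circ=w_{u^\circ}$ and $J^*=K(u^\circ)=\{m-a:a\in J\}$. Conjugation by $w_\circ$ maps $M_J$ onto $M_{J^*}$ by reversing the order of the blocks.

**Lemma 1.1.** *Let $u$ be a word.*

1. *We have $|K(u)|\geq r-1$ and $A(u)\subseteq K(u)$. Moreover $A(u)=K(u)$ if and only if $u=u^\circ$.*
2. *If $A(u)\subseteq I$, then $P_I\cap w_uP_Jw_u^{-1}=P_{I\cup K(u)}\cap w_uP_Jw_u^{-1}$.*

*Proof.* Part (1) is immediate. For (2), note that $w_uP_Jw_u^{-1}$ consists of the $g\in G$ such that $g_{ab}=0$ whenever $u_a>u_b$. Suppose such a $g$ lies in $P_I$, and that $g_{ab}\neq0$ with $a>b$. Then $a$ and $b$ are in the same $I$-block, so $u_b\leq u_{b+1}\leq\dots\leq u_a$. Since also $u_a\leq u_b$, the word is constant from $b$ to $a$. Hence $g\in P_{I\cup K(u)}$. The other inclusion is clear. ∎

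By part (1), for any $I\subseteq S$,
$$|I\cup K(u)|\leq r-1\iff u\text{ is unbroken and }I\subseteq K(u).\tag{1.1}$$

### 1.3. The geometric lemma

Let $u$ be a word with $A(u)\subseteq I$, and put $w=w_u$ and $I'=I\cup K(u)$. Then $M_I\cap wM_Jw^{-1}=M_{I'}$, and $w^{-1}M_{I'}w=M_{J'}$ for some $J'\supseteq J$ with $|J'|=|I'|$.

Let $\varrho$ be a representation of $M_I$. Denote by $\mathcal F_u(\varrho)$ the space of locally constant functions on $P_IwP_J$ that have compact support modulo $P_I$ and transform on the left like the elements of $\mathbf i_I\varrho$. The group $P_J$ acts on it by right translation. The geometric lemma says that $\mathbf r_J\mathbf i_I\varrho$ has a filtration whose quotients, one for each such word $u$, are
$$\mathbf r_J\mathcal F_u(\varrho)\simeq\mathbf i^J_{J'}\big(w^{-1}\cdot\mathbf r^I_{I'}\varrho\big).\tag{1.2}$$
See [BZ, Theorem 5.2 and its proof], and [V96, II.2.19] or [Da, 2.8] for coefficients in $R$. For finite $F$ it is the Mackey formula [CE, Proposition 1.5].

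Now let $\sigma$ be an irreducible cuspidal representation of $M_J$. Exchanging the roles of $I$ and $J$, we find that the quotients of $\mathbf r_I\mathbf i_J\sigma$ are the $\mathbf i^I_{I'}(w\cdot\mathbf r^J_{J'}\sigma)$. Such a term vanishes unless $J'=J$, that is, unless $|I'|=r-1$. By (1.1),
$$[\mathbf r_I\mathbf i_J\sigma]=\sum_{\substack{u\text{ unbroken}\\ A(u)\subseteq I\subseteq K(u)}}\big[\mathbf i^I_{K(u)}(w_u\cdot\sigma)\big].\tag{1.3}$$

### 1.4. Cuspidal support

An irreducible representation $\pi$ of $G$ embeds in a product $\sigma_1\times\dots\times\sigma_r$ of irreducible cuspidal representations. The formal sum $\sigma_1+\dots+\sigma_r$ depends only on $\pi$, and one gets the same sum by using quotients instead of embeddings ([V96, II.2.20], [MS14, Théorème 2.1]; [Hi] for finite $F$). It is the cuspidal support of $\pi$, and we put $r(\pi)=r$.

**Lemma 1.2.** *Let $\tau$ be irreducible and let $k\geq1$.*

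1. *We have $r(\tau)\geq k$ if and only if $\mathbf r_I\tau\neq0$ for some $I$ with $|I|=k-1$.*
2. *If $\tau$ is a subquotient of a product of $k$ irreducible cuspidal representations, then $r(\tau)\leq k$.*

*Proof.* Embed $\tau$ in $\mathbf i_J\sigma$, with $\sigma$ irreducible cuspidal and $|J|=r(\tau)-1$. By adjunction $\mathbf r_J\tau\neq0$, so by transitivity $\mathbf r_I\tau\neq0$ for all $I\subseteq J$. If $|I|>|J|$, the sum (1.3) is empty and $\mathbf r_I\tau=0$. This proves (1). In the situation of (2), formula (1.3) gives $\mathbf r_I\tau=0$ for $|I|=k$, and we apply (1). ∎

## 2. Duality

### 2.1. The map $\mathbf D$

With the sign convention of [MS15], the Aubert duality is the endomorphism of $\mathcal R(G)$ given by
$$\mathbf D(\pi)=\sum_{I\subseteq S}(-1)^{|I|+1}[\mathbf i_I\mathbf r_I\pi].\tag{2.1}$$
Let $\mathcal R_{<r}$ be the subgroup of $\mathcal R(G)$ spanned by the irreducible $\tau$ with $r(\tau)<r$. Here is the precise form of the result.

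**Theorem 2.1.** *Let $\pi$ be an irreducible subrepresentation of $\sigma_1\times\dots\times\sigma_r$, where the $\sigma_i$ are irreducible cuspidal. There is an irreducible subrepresentation $\pi^\star$ of $\sigma_r\times\dots\times\sigma_1$ such that*
$$\mathbf D(\pi)-(-1)^r[\pi^\star]\in\mathcal R_{<r}.$$
*In particular, $\pi^\star$ has the cuspidal support of $\pi$. It is the only irreducible representation with that support for which the difference above has no term with that support.*

### 2.2. Products of cuspidal representations

The next formula is a case of the familiar compatibility of duality with induction [Au, Théorème 1.7]. We prove it directly, keeping track of the order of the factors.

**Lemma 2.2.** *If $\sigma_1,\dots,\sigma_r$ are irreducible cuspidal, then*
$$\mathbf D(\sigma_1\times\dots\times\sigma_r)=(-1)^r[\sigma_r\times\dots\times\sigma_1].$$

*Proof.* Put $\sigma=\sigma_1\otimes\dots\otimes\sigma_r$. By (1.3) and transitivity, the left side is
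$$\sum_{u\text{ unbroken}}\big[\mathbf i_{K(u)}(w_u\cdot\sigma)\big]\sum_{A(u)\subseteq I\subseteq K(u)}(-1)^{|I|+1}.$$
The inner sum is zero unless $A(u)=K(u)$. In that case $u=u^\circ$ and the inner sum is $(-1)^r$. ∎

### 2.3. The complex

Let $\tau$ be an irreducible representation of $G$. The normalizing characters cancel in $E_I=\mathbf i_I\mathbf r_I\tau$. Thus $E_I$ is the space of smooth functions $f:G\to\tau_{U_I}$ such that $f(xg)=x f(g)$ for $x\in P_I$.

If $I\subseteq I'$, then $P_{I'}\subseteq P_I$ and $U_I\subseteq U_{I'}$. Composing functions with the projection $\tau_{U_I}\to\tau_{U_{I'}}$ gives a $G$-map $E_I\to E_{I'}$, and these maps are transitive. Give the map $E_I\to E_{I\cup\{a\}}$, for $a\notin I$, the sign $(-1)^{|\{b\in I\,:\,b<a\}|}$. We obtain a complex $C$ with
$$C^k=\bigoplus_{|I|=k}E_I.$$
Write $H^k(\tau)$ for its cohomology. Taking Euler characteristics gives
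$$\mathbf D(\tau)=\sum_k(-1)^{k+1}[H^k(\tau)].\tag{2.2}$$

## 3. Coinvariants of the complex

This section is devoted to the following result.

**Proposition 3.1.** *Let $\tau$ be irreducible with $r(\tau)\leq r$, and let $J\subseteq S$ with $|J|=r-1$. Then*
$$\mathbf r_JH^k(\tau)=0\quad\text{for }k\neq r-1,\qquad\qquad\mathbf r_JH^{r-1}(\tau)\simeq w_\circ^{-1}\cdot\mathbf r_{J^*}\tau.$$

### 3.1. The Bruhat filtration

List the cells $Bw_uP_J$ in order of non-decreasing number of inversions of $u$. The union $Z_t$ of the first $t$ cells is closed. So is $P_IZ_t$, because $P_I/B$ is compact.

Let $E_I^t\subseteq E_I$ be the $P_J$-stable subspace of functions that vanish on $Z_t$, or equivalently on $P_IZ_t$. The maps $E_I\to E_{I'}$ act only on the values of functions, so they preserve these subspaces. This gives a finite filtration of $C$ by complexes of representations of $P_J$.

Fix $t$, let $u$ be the word of the $t$-th cell, and put $w=w_u$. Let $X$ be the corresponding quotient complex, with terms $X_I=E_I^{t-1}/E_I^t$. There are two cases.

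- If $A(u)\not\subseteq I$, then $P_IwP_J$ contains an earlier cell. Hence $P_IZ_t=P_IZ_{t-1}$ and $X_I=0$.
- If $A(u)\subseteq I$, then $P_IZ_t$ is the disjoint union of $P_IZ_{t-1}$ and $P_IwP_J$. Restriction of functions to $P_IwP_J$ identifies $X_I$ with $\mathcal F_u(\mathbf r_I\tau)$.

In the second case, sending $f$ to the function $x\mapsto f(wx)$ on $P_J$ gives
$$X_I\simeq\mathrm{ind}_{Q_I}^{P_J}\big(w^{-1}\cdot\tau_{U_I}\big),\qquad Q_I=P_J\cap w^{-1}P_Iw,\tag{3.1}$$
where $\mathrm{ind}$ is unnormalized compact induction.

### 3.2. The quotients of the filtration

Suppose $A(u)\subseteq I$. By (1.2),
$$\mathbf r_JX_I\simeq\mathbf i^J_{J'}\big(w^{-1}\cdot\mathbf r_{I\cup K(u)}\tau\big).$$
Since $r(\tau)\leq r$, Lemma 1.2 shows that this vanishes when $|I\cup K(u)|\geq r$. Otherwise $J'=J$. By (1.1) we conclude that, for every $I\subseteq S$,
$$\mathbf r_JX_I\simeq\begin{cases}w^{-1}\cdot\mathbf r_{K(u)}\tau&\text{if $u$ is unbroken and }A(u)\subseteq I\subseteq K(u),\\[2pt]0&\text{otherwise.}\end{cases}\tag{3.2}$$

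**Lemma 3.2.** *If $u\neq u^\circ$, the complex $\mathbf r_JX$ is acyclic.*

*Proof.* By (3.2) we may assume that $u$ is unbroken. Suppose $A(u)\subseteq I\subseteq I'\subseteq K(u)$. Lemma 1.1(2) gives $Q_I=Q_{I'}$. Under (3.1), the map $X_I\to X_{I'}$ is therefore obtained by applying the exact functor $\mathrm{ind}_{Q_I}^{P_J}$ to the surjection $w^{-1}\cdot\tau_{U_I}\to w^{-1}\cdot\tau_{U_{I'}}$. So $\mathbf r_JX_I\to\mathbf r_JX_{I'}$ is surjective. By (3.2) its source and target have the same finite length, so it is bijective.

By Lemma 1.1(1) we can choose $a\in K(u)\smallsetminus A(u)$. The terms of $\mathbf r_JX$ with $a\in I$ form a subcomplex. The components $I\to I\cup\{a\}$ of the differential map the remaining terms isomorphically onto it. Thus, up to shift and signs, $\mathbf r_JX$ is the cone of an isomorphism of complexes. ∎

*Proof of Proposition 3.1.* If $u=u^\circ$, then $A(u)=K(u)=J^*$. By (3.2), the complex $\mathbf r_JX$ is then $w_\circ^{-1}\cdot\mathbf r_{J^*}\tau$ placed in degree $r-1$. All the other quotients of the filtered complex $\mathbf r_JC$ are acyclic by Lemma 3.2. The long exact sequences of cohomology and the exactness of $\mathbf r_J$ give the result. ∎

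## 4. Proof of Theorem 2.1

### 4.1. The count

Put $\Pi=\sigma_1\times\dots\times\sigma_r$ and $\Pi'=\sigma_r\times\dots\times\sigma_1$. Let $\lambda:\mathcal R(G)\to\mathbf Z$ be the linear form whose value on an irreducible $\tau$ is $1$ if $r(\tau)\geq r$ and $0$ otherwise. For a representation $V$ of finite length, Lemma 1.2(1) gives
$$\lambda(V)=0\iff[V]\in\mathcal R_{<r}\iff\mathbf r_JV=0\ \text{ for all $J$ with }|J|=r-1.\tag{4.1}$$

Let $\tau$ be irreducible with $r(\tau)\leq r$. By (2.2), (4.1) and the vanishing statement of Proposition 3.1,
$$(-1)^r\mathbf D(\tau)\equiv[H^{r-1}(\tau)]\pmod{\mathcal R_{<r}}.\tag{4.2}$$
If $\lambda(\tau)=1$, then $\mathbf r_{J^*}\tau\neq0$ for some $J$ with $|J|=r-1$. The proposition then gives $\mathbf r_JH^{r-1}(\tau)\neq0$. So in all cases
$$\lambda\big(H^{r-1}(\tau)\big)\geq\lambda(\tau).\tag{4.3}$$

Let $\tau_1,\dots,\tau_n$ be the composition factors of $\Pi$, repeated with their multiplicities. They satisfy $r(\tau_i)\leq r$ by Lemma 1.2(2). Combining Lemma 2.2 with (4.2) and (4.3), we get
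$$\lambda(\Pi')=\sum_{i=1}^n\lambda\big(H^{r-1}(\tau_i)\big)\geq\sum_{i=1}^n\lambda(\tau_i)=\lambda(\Pi).$$
Reversing the order of $\sigma_1,\dots,\sigma_r$ gives the opposite inequality. Hence (4.3) is an equality for every $\tau_i$, and in particular for $\pi$.

Thus $H^{r-1}(\pi)$ has exactly one composition factor $\pi^\star$ outside $\mathcal R_{<r}$, counted with multiplicity. By (4.2), the element $\mathbf D(\pi)-(-1)^r[\pi^\star]$ belongs to $\mathcal R_{<r}$.

It remains to locate $\pi^\star$. If $|J|=r-1$, the functor $\mathbf r_J$ kills the other composition factors of $H^{r-1}(\pi)$, so
$$\mathbf r_J\pi^\star\simeq\mathbf r_JH^{r-1}(\pi)\simeq w_\circ^{-1}\cdot\mathbf r_{J^*}\pi.$$
Choose $J$ so that $\Pi$ is induced from $M_{J^*}$. By adjunction, $\mathbf r_{J^*}\pi$ maps onto $\sigma_1\otimes\dots\otimes\sigma_r$. Hence $\mathbf r_J\pi^\star$ maps onto $\sigma_r\otimes\dots\otimes\sigma_1$, and $\pi^\star$ embeds in $\Pi'$.

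Finally, no term of an element of $\mathcal R_{<r}$ has the cuspidal support of $\pi$. So the part of $\mathbf D(\pi)$ with that support is exactly $(-1)^r[\pi^\star]$, which proves uniqueness. ∎

### 4.2. The involution

The following corollary is the only place where we use the commutativity of the ring $\mathcal R=\bigoplus_{m\geq0}\mathcal R(\mathrm{GL}_m(D))$ under $\times$. It is proved in [MS14, Proposition 2.6], and in [HL] for finite $F$.

**Corollary 4.1.** *For every irreducible $\pi$, we have $\pi^{\star\star}\simeq\pi$.*

*Proof.* As in [Ze], the geometric lemma makes $\mathcal R$ a connected graded bialgebra, with coproduct given by parabolic restriction. Let $e$ be the projection onto degree $0$. The antipode is the convolution inverse of the identity, namely $\sum_{k\geq0}(-1)^k(\mathrm{id}-e)^{*k}$ (Takeuchi's formula [Ta]). In positive degree this is (2.1). The antipode of a commutative Hopf algebra is an involutive ring automorphism [Sw, Proposition 4.0.1], so $\mathbf D^2=\mathrm{id}$.

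Put $r=r(\pi)$. By Theorem 2.1, $\mathbf D$ preserves $\mathcal R_{<r}$. Hence $[\pi]=\mathbf D^2(\pi)\equiv[\pi^{\star\star}]$ modulo $\mathcal R_{<r}$, and the result follows. ∎

**Remark 4.2.** Suppose that $R=\mathbf C$ and that $F$ is $p$-adic. All subquotients of a product of cuspidal representations then have the same cuspidal support [BZ, Theorem 2.9]. By (1.3), it follows that $\mathbf D(\pi)=(-1)^{r(\pi)}[\pi^\star]$ exactly, so $\pi\mapsto\pi^\star$ extends to a ring automorphism of $\mathcal R$. By Theorem 2.1, it sends the socle of the product of the terms of a segment to the socle of the reversed product. It is therefore Zelevinsky's involution.

### 4.3. Other reductive groups

Let $G$ now be the group of points of any connected reductive group over a non-Archimedean local field $F$ of residual characteristic $p$. Let $S$ be the set of simple relative roots, and let $P_I$ be the standard parabolic subgroup whose Levi factor has simple roots $S\smallsetminus I$. Define $\mathbf D$ by (2.1). Put $r(\pi)=|J|+1$ when $\pi$ embeds in $\mathbf i_J\sigma$ with $\sigma$ irreducible cuspidal.

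The results quoted in §§1.1, 1.3 and 1.4 hold for $G$, with the same references. Only §1.2 needs translating. Replace words by the Weyl group elements $w$ such that $w(S\smallsetminus J)$ consists of positive roots, and the number of inversions by the length. Put
$$A(w)=\{\alpha\in S:w^{-1}\alpha<0\},\qquad K(w)=S\smallsetminus w(S\smallsetminus J).$$
The description of the double cosets and Lemma 1.1(2) are standard [Ca, §1.3, especially Proposition 1.3.3]. Clearly $|K(w)|\geq|J|$ and $A(w)\subseteq K(w)$.

Let $w_G$ and $w_M$ be the longest elements of the Weyl groups of $G$ and $M_J$. The equality $A(w)=K(w)$ holds exactly when $(ww_M)^{-1}$ makes every simple root negative, that is, when $w$ equals $w_\circ=w_Gw_M$. Here $J^*=K(w_\circ)=-w_G(J)$, and the element playing the same role for $J^*$ is $w_\circ^{-1}$.

With $\Pi=\mathbf i_J\sigma$ and $\Pi'=\mathbf i_{J^*}(w_\circ\cdot\sigma)$, the rest of the proof is unchanged. So Theorem 2.1 holds for $G$, with no assumption on discrete cocompact subgroups.
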